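\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsenz}{\varepsilon_{\rm \scriptscriptstyle ENZ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1:}}

\title{\bf\Large Shape-Uniform Resonance of Transverse Magnetic ENZ Cavities:\\ Sharp Bounds on Detuning and Decay}
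\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dielectric core surrounded by an epsilon-near-zero (ENZ) shell of the right area has a resonance near the ENZ frequency $\omega_*$. Kohn and Venkatraman proved this for each fixed shell, when the loss parameter $\gamma$ of the Lorentz model is below a threshold that depends on the shell in an unspecified way. We give a threshold that depends on the shell only through the distance $d$ from the core to the outer wall. For every shell of the right area and every $0<\gamma\le c_0d/|\log d|$, there is a resonance with $|\Re\omega-\omega_*|\le\gamma/\pi$ and $-\gamma<\Im\omega<0$. The constant $1/\pi$ is optimal. Since the shell may have arbitrarily many modes of its own near $\omega_*$, the proof follows the phase of a Fredholm determinant rather than a single eigenvalue. For shells confined to a given region, with $d\ge\gamma\log^2\gamma$, we find the exact leading-order values of the worst detuning and the slowest decay. Both are determined by a convex problem introduced by Kohn and Venkatraman. We also prove their conjecture that this convex problem is the exact relaxation of the optimal design problem.
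\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Our starting point is an observation of Liberal, Mahmoud and Engheta \cite{LME}: a cylindrical cavity made of a dielectric core inside an epsilon-near-zero shell resonates at a frequency that depends on the area of the shell but not on its shape. Kohn and Venkatraman \cite{KV} proved that this resonance survives a small amount of loss, one shell at a time. Our aim is to prove this uniformly over shells, and to determine how much the shape can still matter.

Let $D\subset\R^2$ be the cross-section of the core, $\Omega\supset\overline D$ that of the cavity, and $S=\Omega\setminus\overline D$ the shell. In units where the speed of light is $1$, a transverse magnetic field solves
\begin{equation}\label{pde}
\nabla\cdot(\eps^{-1}\nabla u)+\omega^2u=0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega .
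\end{equation}
In $D$ the permittivity is that of a lossless dielectric, $\eps=\eps_D(\omega)$. In $S$ it follows the Lorentz model
\begin{equation}\label{lorentz}
\epsenz(\omega,\gamma)=\eps_\infty\Bigl(1+\frac{\omega_p^2}{\omega_0^2-\omega^2-i\omega\gamma}\Bigr),\qquad \eps_\infty,\omega_p>0,\quad\omega_0\ge0,
\end{equation}
which for $\gamma=0$ vanishes at $\omega_*=(\omega_p^2+\omega_0^2)^{1/2}$. A \emph{resonance} is a complex $\omega$ at which $\epsenz\neq0$ and \eqref{pde} has a nonzero solution.

The main result of \cite{KV} (Theorem 2.1 there, and its dispersive form, Theorem 3.1) concerns shells whose area has a particular value $A$, determined by the core and by $\omega_*$. For each such shell and all sufficiently small $\gamma$, it gives a resonance
\begin{equation}\label{KV}
\omega(\gamma)=\omega_*-\tfrac i2\bigl(1-p(\Omega)\bigr)\gamma+O(\gamma^2).
\end{equation}
The number $p(\Omega)\in(0,1)$ is defined in \eqref{p} below. Both the range of $\gamma$ and the error constant depend on $\Omega$. So for a given material, with its given $\gamma>0$, the theorem does not say which shells resonate. The dependence on $\Omega$ is not an artifact of the proof. A small room joined to the rest of the shell by a narrow neck has a mode whose frequency can be arbitrarily close to $\omega_*$, and a shell can have any number of such rooms.

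Write $d=d(\Omega)=\min\{\dist(D,\partial\Omega),1/e\}$. Our main result, Theorem \ref{t:main}, provides a constant $c_0>0$, independent of the shell, such that \emph{for every shell of area $A$ and every $0<\gamma\le c_0d/|\log d|$ there is a resonance with}
\begin{equation}\label{main}
|\Re\omega-\omega_*|\le\frac{\gamma}{\pi},\qquad-\gamma<\Im\omega<0 .
\end{equation}
No bound is needed on the diameter of the shell, the number of its holes, or its Lipschitz or Poincar\'e constants.

We also find the sharp constants. Consider the shells of area $A$ that lie in a given bounded region $B$ and have $d\ge\gamma\log^2\gamma$. (Every fixed shell meets the last condition when $\gamma$ is small.) Theorem \ref{t:sharp} shows that, with $\omega$ ranging over the resonances near $\omega_*$,
\begin{equation}\label{sharp-intro}
\sup_\Omega\,\inf_\omega|\Re\omega-\omega_*|=\frac{p_*}{\pi}\,\gamma+o(\gamma),\qquad
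\inf_\Omega\,\inf_\omega|\Im\omega|=\frac{1-p_*}{2}\,\gamma+o(\gamma).
\end{equation}
Thus the detuning, which is $O(\gamma^2)$ for each fixed shell, is of order exactly $\gamma$ for the worst one. The number $p_*\in(0,1)$ can be arbitrarily close to $1$, so the constant in \eqref{main} is optimal.

The value of $p_*$ comes from a convex variational problem, proposed in \cite{KV} as a relaxation of the problem of maximizing $p(\Omega)$. It was shown there that $\sup_\Omega p(\Omega)\le p_*$. It was conjectured \cite[Section 4.3]{KV} that equality holds, and that an optimal density for the convex problem is the weak limit of an optimizing sequence of shells. We need this for \eqref{sharp-intro}, and we prove it in Theorem \ref{t:relax}.

One restriction remains, namely the lower bound on $d$. We show in Section \ref{ss:thin} that the second formula in \eqref{sharp-intro} is false without some restriction of this kind. We do not know whether it can be dropped from \eqref{main}.

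The constant $1/\pi$ has a simple explanation. In the variable $\zeta\approx i+2(\omega-\omega_*)/\gamma$, the cavity behaves like a self-adjoint matrix with eigenvalue $0$, perturbed by $i$ times a positive rank-one matrix of trace at most $p_*$. However large the matrix is, the perturbed eigenvalues satisfy $\sum\Im\zeta_j\le p_*$ and $\sum\arg\zeta_j\equiv\pi/2\pmod\pi$. Hence one of them has $|\Re\zeta_j|\le2p_*/\pi$. In the actual problem the perturbation has infinite rank, and we must control the remainder in trace norm, uniformly in $\Omega$. This is possible because harmonic extension from $\partial D$ into the shell has a Hilbert--Schmidt norm that is bounded in terms of $d$ alone.

The following earlier work is closest to ours.
\begin{itemize}
\item Analytic dependence on a high contrast is studied in \cite{FLS,KVd,KV}. Lipton and Viator \cite{LV1,LV2} give explicit radii of convergence for Bloch and Neumann eigenvalues in a fixed period cell. In these papers the outer domain does not degenerate. When it may, there is no uniform expansion on a disc (Remark \ref{r:disc}), though we obtain uniform analyticity on sectors. The recent paper \cite{DLSZ} treats a different limit, a shrinking high-contrast inclusion in a fixed cavity. For the general spectral theory of lossy Drude--Lorentz media see \cite{FM}.
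\item The identity for $\sum\arg\zeta_j$ quoted above appears, for Jacobi matrices, in work of Kozhan \cite{Ko} and of Kozhan and Tyaglov \cite{KT}. The determinant we use in its place is a perturbation determinant of the kind that is classical in the theory of dissipative operators \cite{GK}.
\item Our extremal shells contain small Helmholtz resonators, a well-known device for creating low eigenvalues; see \cite{Sc}.
\item For loads that do not depend on the design, exactness of the convex relaxation goes back to Kohn and Strang \cite{KS}. The use of layered microstructures for the present problem was suggested in \cite{KV}. Our proof combines that suggestion with the extension operators of Cioranescu and Saint Jean Paulin \cite{CS} and the div-curl lemma \cite{Mu}.
\end{itemize}

Section \ref{sec:nodisp} treats the problem without dispersion. It contains the uniform estimates and a shape-uniform version of \cite[Theorem 2.1]{KV}. Section \ref{sec:disp} proves \eqref{main}. Section \ref{sec:design} proves the relaxation conjecture and \eqref{sharp-intro}.

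\section{Uniform analysis without dispersion}\label{sec:nodisp}

In this section the contrast $\delta=\epsenz/\eps_D$ and the eigenvalue $\la=\omega^2\eps_D$ are independent parameters. We set $z=\delta\la$. The weak form of \eqref{pde} is then $\fa_{z,\la}(u,v)=0$ for all $v\in H^1(\Omega)$, where
\begin{equation}\label{form}
\fa_{z,\la}(u,v)=\frac1z\int_S\nabla u\cdot\nabla\bar v+\frac1\la\int_D\nabla u\cdot\nabla\bar v-\int_\Omega u\bar v .
\end{equation}

\subsection{Preliminaries and a statement of the result}\label{ss:prelim}

Our standing hypotheses are those of \cite{KV}. The core $D$ is a bounded, simply connected Lipschitz domain. The number $\la_0>0$ is not a Dirichlet eigenvalue of $-\Delta$ in $D$, and the solution of $-\Delta\psi=\la_0\psi$ in $D$, $\psi=1$ on $\partial D$, satisfies
\[
A:=-\int_D\psi>0 .
\]
We call $\Omega$ \emph{admissible} if it is a bounded, connected Lipschitz domain that contains $\overline D$ and has $|S|=A$. Its shell $S$ is then connected. We abbreviate
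\[
\hat d=d/|\log d| .
\]
Unless otherwise stated, the letters $K,c_0,c_1$ denote positive constants that do not depend on $\Omega$.

Let $u_0$ equal $\psi$ in $D$ and $1$ in $S$, and let $f=\partial_\nu\psi\in H^{-1/2}(\partial D)$, so that $\langle f,v\rangle=\int_D(\nabla\psi\cdot\nabla v-\la_0\psi v)$. Taking $v=1$ and $v=\psi$ gives
\begin{equation}\label{N}
\langle f,1\rangle=\la_0A,\qquad\int_D|\nabla\psi|^2=\la_0N,\qquad\text{where } N:=\int_\Omega u_0^2=A+\int_D\psi^2 .
\end{equation}
The \emph{compliance} of the shell is
\begin{equation}\label{C}
C(\Omega)=\max_{w\in H^1(S;\R)}\Bigl\{\int_S\bigl(2\la_0w-|\nabla w|^2\bigr)-2\langle f,w\rangle\Bigr\}=\int_S|\nabla\phi|^2,
\end{equation}
where the maximizer $\phi$ solves $\int_S\nabla\phi\cdot\nabla v=\la_0\int_Sv-\langle f,v\rangle$ for all $v\in H^1(S)$.

Let $B$ be an open set that contains an admissible domain; $B=\R^2$ is allowed. Define
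\begin{equation}\label{Cstar}
C_*(B)=\sup_{w\in C_c^\infty(\R^2;\R)}\Bigl\{-\int_{B\setminus\overline D}\bigl(|\nabla w|^2-2\la_0w\bigr)_+-2\langle f,w\rangle\Bigr\}.
\end{equation}
Clearly $C_*(B)\le C(\Omega)$ for admissible $\Omega\subset B$. Also $C_*(B)\ge C_*(\R^2)>0$. To see this take $w=-t\chi$ with $t>0$ small, where $0\le\chi\le1$, $\chi=1$ on $\overline D$, and $|\operatorname{supp}\chi\setminus D|\le A/2$. The expression in braces is then at least $\la_0At-Kt^2$.

Theorem 2.1 of \cite{KV} gives an analytic eigenvalue $\la_\delta=\la_0-N^{-1}C(\Omega)\delta+O(\delta^2)$ for $\delta$ in some neighborhood of $0$ that depends on $\Omega$. Away from the positive real axis we can identify an explicit region.

\begin{theorem}\label{t:sector}
For $\beta\in(0,\pi)$ there are $r,c_\beta,K_\beta>0$, depending only on $D,\la_0,\beta$, with the following property. Let $\Omega$ be admissible, let $\Theta=C(\Omega)+1/\hat d$, and suppose
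\[
0<|\delta|<c_\beta/\Theta,\qquad\beta<|\arg\delta|\le\pi .
\]
Then there is exactly one eigenvalue $\la_\delta$ in the disc $|\la-\la_0|<r$. Its eigenspace is one-dimensional, both $\la_\delta$ and a suitable eigenfunction are holomorphic in $\delta$, and $|\la_\delta-\la_0|\le K_\beta\Theta|\delta|$.
\end{theorem}

\subsection{Harmonic extension into an arbitrary shell}

Let $X=H^{1/2}(\partial D)$. We take $\|h\|^2$ to be the squared modulus of the mean of $h$ plus the Dirichlet energy of its harmonic extension to $D$. The constant function $e=1$ is a unit vector, and its orthogonal complement $X_0$ consists of the functions with mean zero.

Let $Jh\in H^1(S)$ be the harmonic function with trace $h$ on $\partial D$ and zero Neumann data on $\partial\Omega$. Define $\Lambda:X\to X$ by $(\Lambda h,k)=\int_S\nabla Jh\cdot\nabla\overline{Jk}$. Then $\Lambda\ge0$, $Je=1$ and $\Lambda e=0$.

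\begin{lemma}\label{l:J}
For every admissible $\Omega$ we have $(\Lambda h,h)\ge K^{-1}d\,\|h\|^2$ for $h\in X_0$. Moreover $J:X\to L^2(S)$ is a Hilbert--Schmidt operator, with $\|J\|_{HS}^2\le K|\log d|$.
\end{lemma}

\begin{proof}
We use $d$ only through the fact that the $d$-neighborhood of $D$ lies in $\Omega$, so we may assume that $d$ is less than a small constant $d_0=d_0(D)$. A smooth unit vector field $\xi$, pointing out of $D$ and uniformly transversal to $\partial D$, gives bi-Lipschitz coordinates $(x,t)\mapsto x+t\xi(x)$ on an exterior collar, with $x\in\partial D$ and $0<t<d_0$. The part where $t<d$ lies in $S$. Stretching $t$ by the factor $d_0/d$ multiplies the Dirichlet energy by at most $K/d$. The first assertion now follows from the trace and Poincar\'e inequalities on the fixed collar.

For the second, let $\|h\|\le1$. Let $u$ equal $Jh$ in $S$ and the harmonic extension of $h$ in $D$. Comparison with a fixed extension of $h$ to $\R^2$ shows that $\|\nabla u\|_{L^2(\Omega)}\le K$. We claim that
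\begin{equation}\label{ptwise}
|Jh(x)|^2\le K\bigl|\log\min\{\rho,d/2\}\bigr|\qquad\text{for }x\in S,\ \rho=\dist(x,D).
\end{equation}

Suppose first that $\rho\le d/2$, and let $x_0\in\partial D$ be a point nearest to $x$. The disc of radius $2\rho$ about $x_0$ lies in $\Omega$. It contains the disc of radius $\rho$ about $x$, on which the mean of $u$ is $u(x)$. It also meets $D$ in a set $D'$ of area at least $\rho^2/K$. By the Poincar\'e inequality, $u(x)$ differs from the mean of $u$ over $D'$ by at most $K$. The Sobolev inequality $\|u\|_{L^q(D)}\le K\sqrt q\,\|u\|_{H^1(D)}$, valid for $q\ge2$, bounds that mean by $K\rho^{-2/q}\sqrt q$. Taking $q=2+|\log\rho|$ proves \eqref{ptwise} in this case.

For $\rho>d/2$ we use the maximum principle. We may assume that $h$ is real. Let $M$ be the maximum of $|u|$ on $\{\rho=d/2\}$. The function equal to $(\pm u-M)_+$ on $S\cap\{\rho>d/2\}$ and to $0$ elsewhere lies in $H^1(S)$ and vanishes on $\partial D$. Testing the equation for $Jh$ with it shows that it is zero. This completes the proof of \eqref{ptwise}.

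Finally, if $(e_k)$ is an orthonormal basis of $X$ then $\sum_k|Je_k(x)|^2=\sup_{\|h\|\le1}|Jh(x)|^2$. We integrate \eqref{ptwise} over $S$, using that $|S|=A$ and that $|\log\rho|$ is integrable near $\partial D$.
\end{proof}

\subsection{Reduction to an operator on the shell}

Let $H$ be the inverse of $-\Delta$ in $S$, with Dirichlet conditions on $\partial D$ and Neumann conditions on $\partial\Omega$. It is a compact positive operator on $L^2(S)$, but we have no uniform bound on its norm. Let $P$ be the orthogonal projection of $L^2(S)$ onto the constants. We write $\|\cdot\|_1$ for the trace norm.

For $\la$ near $\la_0$, let $U_\la h$ solve $-\Delta u=\la u$ in $D$ with trace $h$. Define $G(\la):X\to X$ by
\[
(G(\la)h,k)=\int_D\bigl(\la^{-1}\nabla U_\la h\cdot\nabla\bar k-U_\la h\,\bar k\bigr),
\]
where any $H^1$ extension of $k$ may be used. This operator is holomorphic in $\la$ and independent of $\Omega$, and $G(\bar\la)^*=G(\la)$. Put $\alpha(\la)=(G(\la)e,e)=-\int_DU_\la e$. Using $\psi$ and $U_\la e$ as extensions of $e$, we get $\alpha(\la)-\alpha(\la_0)=(\la^{-1}-\la_0^{-1})\int_D\nabla U_\la e\cdot\nabla\psi$. By \eqref{N},
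\begin{equation}\label{alpha}
\alpha(\la_0)=A,\qquad\alpha'(\la_0)=-N/\la_0 .
\end{equation}

\begin{proposition}\label{p:T}
There is $c_1>0$ such that every admissible $\Omega$ has a holomorphic family of operators on $L^2(S)$, defined for $|z|<c_1d$ and $|\la-\la_0|<c_1$, of the form
\begin{equation}\label{T}
T(z,\la)=I-zH-\frac{A}{\alpha(\la)}P-E(z,\la),\qquad\|E(z,\la)\|_1\le K|z|/\hat d,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $E$ is holomorphic in trace norm, and $T(\bar z,\bar\la)^*=T(z,\la)$.
\item[(b)] For $z\ne0$ and $q\in L^2(S)$, the map $u\mapsto w=q+u|_S$ is a bijection from the solutions of
\begin{equation}\label{forced}
\fa_{z,\la}(u,v)=\int_Sq\bar v\qquad\text{for all }v\in H^1(\Omega)
\end{equation}
onto the solutions of $T(z,\la)w=q$.
\item[(c)] Suppose $\Im z>0$ and $\Im\la>0$, and let $M=\max\{|z|/\Im z,\ |\la|/\Im\la\}$. Then $T(z,\la)$ is invertible, the solution of \eqref{forced} satisfies $\|u\|_{L^2(\Omega)}\le M\|q\|_{L^2(S)}$, and $\|T(z,\la)^{-1}\|\le1+M$.
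\end{enumerate}
\end{proposition}

\begin{proof}
We first invert $z^{-1}\Lambda+G(\la)$ on $X=\C e\oplus X_0$. Let $\Lambda_0,G_0$ be the compressions of $\Lambda,G$ to $X_0$. The $X_0$ block has inverse $z(\Lambda_0+zG_0)^{-1}$. By Lemma \ref{l:J} this is holomorphic for $|z|<c_1d$ and has norm at most $K|z|/d$. The other three blocks are those of $G(\la)$, so the Schur complement is $\alpha(\la)+O(|z|/d)$. It is bounded away from zero if $c_1$ is small. Hence $R(z,\la)=(z^{-1}\Lambda+G(\la))^{-1}$ exists and extends holomorphically to $z=0$, with
\[
R(0,\la)=\alpha(\la)^{-1}(\,\cdot\,,e)e,\qquad\|R(z,\la)-R(0,\la)\|\le K|z|/d .
\]
Define $T=I-zH-JRJ^*$. Since $JR(0,\la)J^*=A\alpha(\la)^{-1}P$, the Hilbert--Schmidt bound on $J$ gives \eqref{T} and (a).

For (b), take $w\in L^2(S)$ and consider the auxiliary problem $\fa_{z,\la}(u,v)+\int_Su\bar v=\int_Sw\bar v$. Let $h$ be the trace of $u$ on $\partial D$. Test functions that vanish on $\partial D$ give $u=U_\la h$ in $D$ and $u=zHw+Jh$ in $S$. Test functions equal to $Jk$ in $S$ then give $(z^{-1}\Lambda+G)h=J^*w$. So the auxiliary problem has exactly one solution, and its restriction to $S$ is $(I-T)w$. Now $u$ solves \eqref{forced} precisely when it solves the auxiliary problem with $w=q+u|_S$. This proves (b).

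For (c), let $\theta=\min\{\arg z,\arg\la\}\in(0,\pi)$. The numbers $e^{i\theta}/z$ and $e^{i\theta}/\la$ have nonpositive imaginary parts, so
\[
-\Im\bigl(e^{i\theta}\fa_{z,\la}(u,u)\bigr)\ge\sin\theta\,\|u\|_{L^2(\Omega)}^2 .
\]
This gives the bound on $u$. In particular $T$ is injective. It is invertible because $T-I$ is compact, and the bound on its inverse follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sector}]
Choose $r<c_1$ so that $|\arg\la|<\beta/2$ and $|\alpha(\la)-A|\ge N|\la-\la_0|/(2\la_0)$ for $|\la-\la_0|\le r$. Then $z=\delta\la$ satisfies $|1-zt|\ge\sin(\beta/2)$ for all $t\ge0$. So $I-zH$ has a uniformly bounded inverse, and so does $V=I-zH-E$ if $c_\beta$ is small. By \eqref{T}, $T$ is singular exactly when
\begin{equation}\label{scalar}
\alpha(\la)=(V^{-1}1,1),
\end{equation}
and its kernel is then spanned by $V^{-1}1$. The choice $w=\la_0H1$ in \eqref{C} shows that $\la_0^2(H1,1)\le C(\Omega)$. The spectral theorem and \eqref{T} therefore give
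\[
|(V^{-1}1,1)-A|\le K_\beta\bigl(|z|(H1,1)+\|E\|\bigr)\le K_\beta\Theta|\delta| ,
\]
with $K_\beta$ changing from one occurrence to the next. By Rouch\'e's theorem, \eqref{scalar} has exactly one root in $|\la-\la_0|<r$. The root is simple, hence holomorphic in $\delta$, and it obeys the stated bound. Proposition \ref{p:T}(b) supplies the eigenfunction.
\end{proof}

\subsection{A lower bound for the energy in the shell}

The next lemma shows that $C_*(B)$ bounds the electric energy in the shell from below, even along degenerating sequences of shells.

\begin{lemma}\label{l:compact}
Let $\Omega_n\subset B$ be admissible. Suppose that $\delta_n\ne0$, $|\delta_n|^2/d(\Omega_n)\to0$, $\la_n\to\la_0$ and $\eta_n\to0$. Let $v_n$ solve \eqref{forced} in $\Omega_n$, with $\la=\la_n$, $z=\delta_n\la_n$ and the constant source $q=\eta_n$. Suppose that $\|v_n\|_{L^2(\Omega_n)}$ and
\[
Q_n=\int_{S_n}|\delta_n^{-1}\nabla v_n|^2
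\]
are bounded. Then there is $s\in\C$ such that, along a subsequence,
\[
\|v_n-su_0\|_{L^2(\Omega_n)}\to0\qquad\text{and}\qquad\liminf Q_n\ge|s|^2C_*(B).
\]
\end{lemma}

\begin{proof}
Testing with $v_n$ gives
\begin{equation}\label{equi}
\int_D|\nabla v_n|^2=\la_0\int_{\Omega_n}|v_n|^2+o(1).
\end{equation}
So the traces of $v_n$ on $\partial D$ are bounded in $X$. By Lemma \ref{l:J}, their components in $X_0$ have squared norm at most $K|\delta_n|^2Q_n/d(\Omega_n)$, which tends to $0$. Along a subsequence the traces thus converge to a constant $s$, and then $v_n\to s\psi$ in $H^1(D)$.

Now \eqref{equi} and \eqref{N} give $\int_{\Omega_n}|v_n|^2\to|s|^2N$, and hence $\int_{S_n}|v_n|^2\to|s|^2A$. Testing with $1$ gives $\int_{\Omega_n}v_n\to0$, and hence $\int_{S_n}v_n\to sA$. Since $|S_n|=A$, expanding the square shows that $\|v_n-s\|_{L^2(S_n)}\to0$.

Let $w\in C_c^\infty(\R^2;\R)$ and $\sigma_n=\delta_n^{-1}\nabla v_n$. Testing with $w$ gives
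\[
\int_{S_n}\sigma_n\cdot\nabla w=s\Bigl(\la_0\int_{S_n}w-\langle f,w\rangle\Bigr)+o(1).
\]
From $|\sigma_n-s\nabla w|^2\ge0$ we obtain
\[
Q_n\ge|s|^2\Bigl(\int_{S_n}\bigl(2\la_0w-|\nabla w|^2\bigr)-2\langle f,w\rangle\Bigr)+o(1).
\]
The expression in parentheses is at least the one in \eqref{Cstar}, and $w$ was arbitrary.
\end{proof}

\section{Dispersion and loss, uniformly in the shell}\label{sec:disp}

We return to \eqref{pde}--\eqref{lorentz}, so that
\[
z=\omega^2\epsenz(\omega,\gamma),\qquad\la=\omega^2\eps_D(\omega),\qquad\delta=z/\la .
\]
As in \cite{KV}, we assume that $\eps_D$ is analytic near $\omega_*$, real for real $\omega$, and positive at $\omega_*$, and that $b:=\frac{d\la}{d\omega}(\omega_*)>0$. The number $\la_0=\omega_*^2\eps_D(\omega_*)$ is assumed to satisfy the hypotheses of Section \ref{ss:prelim}. Constants may now depend on all the material data except $\gamma$. At $(\omega,\gamma)=(\omega_*,0)$ we have
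\begin{equation}\label{a}
z=0,\qquad\partial_\omega z=a:=2\eps_\infty\omega_*^3/\omega_p^2,\qquad\partial_\gamma z=ia/2 .
\end{equation}
Define
\begin{equation}\label{p}
p(\Omega)=\Bigl(1+\frac{a\,C(\Omega)}{b\la_0N}\Bigr)^{-1},\qquad p_*(B)=\Bigl(1+\frac{a\,C_*(B)}{b\la_0N}\Bigr)^{-1}\in(0,1).
\end{equation}
With this notation, the formula for $\omega'(0)$ in \cite[Theorem 3.1]{KV} becomes \eqref{KV}. We write $\Res(\Omega,\gamma)$ for the set of resonances with $|\omega-\omega_*|\le\sqrt\gamma$.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(a)] There is $c_0>0$ such that, for every admissible $\Omega$ and every $0<\gamma\le c_0\,d/|\log d|$, some $\omega\in\Res(\Omega,\gamma)$ satisfies
\[
|\Re\omega-\omega_*|\le\gamma/\pi,\qquad-\gamma<\Im\omega<0 .
\]
\item[(b)] Let $B$ be as in \eqref{Cstar} and let $\eta>0$. For admissible $\Omega\subset B$, the same holds with $1/\pi$ replaced by $p_*(B)/\pi+\eta$, where now $c_0$ also depends on $B$ and $\eta$.
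\end{enumerate}
\end{theorem}

The bound on $\Im\omega$ holds for every element of $\Res(\Omega,\gamma)$, and we dispose of it first. Let $u$ be a corresponding solution with $\|u\|_{L^2(\Omega)}=1$, and put $Q=\int_S|\delta^{-1}\nabla u|^2$. Then $Q>0$. Otherwise the equation would force $u=0$ in $S$, and therefore in $D$. The imaginary part of the identity $\la\,\fa_{z,\la}(u,u)=0$ is
\begin{equation}\label{balance}
Q\,\Im\delta+\Im\la=0 .
\end{equation}
Write $\Im\omega=-\gamma y$. Both $\la(\omega)$ and $\delta(\omega,0)$ are real for real $\omega$, so \eqref{a} gives
\begin{equation}\label{ims}
\Im\la=-b\gamma y\bigl(1+O(\sqrt\gamma)\bigr),\qquad
\Im\delta=\frac{a\gamma}{\la_0}\Bigl[\frac12+O(\sqrt\gamma)-y\bigl(1+O(\sqrt\gamma)\bigr)\Bigr].
\end{equation}
For small $\gamma$ these are compatible with \eqref{balance} only if
\begin{equation}\label{strip}
0<y<\tfrac12+O(\sqrt\gamma).
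\end{equation}

The bound on $\Re\omega$ will come from the following fact about functions on the upper half-plane $\C_+$.

\begin{lemma}\label{l:phase}
Let $p,L>0$, and let $g$ be holomorphic in $\C_+$ with
\begin{equation}\label{julia}
(\Im\zeta)\,|1-g(\zeta)|^2\le p\,\bigl(1-|g(\zeta)|^2\bigr).
\end{equation}
Suppose that $g$ extends holomorphically and without zeros to the strip $|\Re\zeta|<L$, that $|g|=1$ on $(-L,L)$, and that $g(0)=-1$. Then $L\le2p/\pi$.
\end{lemma}

\begin{proof}
By \eqref{julia} we have $|g|\le1$. Since $1-|g|^2\le2|1-g|$, we also have $|1-g(iy)|\le2p/y$. Let $\zeta_j=x_j+iy_j$ be the zeros of $g$ in $\C_+$, so that $|x_j|\ge L$. The Riesz--Herglotz representation of the nonnegative superharmonic function $-\log|g|$ is
\[
-\log|g(\zeta)|=\sum_j\log\Bigl|\frac{\zeta-\bar\zeta_j}{\zeta-\zeta_j}\Bigr|+\int_\R\frac{2\Im\zeta}{|t-\zeta|^2}\,d\mu(t)+\mu_\infty\Im\zeta,
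\]
with $\mu\ge0$ and $\mu_\infty\ge0$. The measure $\mu$ vanishes on $(-L,L)$, because $\log|g|$ vanishes continuously there. Put $\zeta=iy$, multiply by $y$, and let $y\to\infty$. Fatou's lemma gives $\mu_\infty=0$ and $\sum_jy_j+\mu(\R)\le p$. Consequently
\[
g(\zeta)=\prod_j\frac{\zeta-\zeta_j}{\zeta-\bar\zeta_j}\ \exp\int_\R\frac{2i\,d\mu(t)}{t-\zeta},
\]
since the two sides have the same modulus and both tend to $1$ along the imaginary axis. Letting $\zeta\to0$, we find that $-1=e^{2i\Phi}$, where
\[
\Phi=\sum_j\arctan\frac{y_j}{x_j}+\int_\R\frac{d\mu(t)}t .
\]
Hence $\pi/2\le|\Phi|\le p/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) follows from part (b) with $B=\R^2$, because $p_*(\R^2)<1$. Suppose that (b) fails, and write $p_*=p_*(B)$. In view of \eqref{strip}, there are then admissible $\Omega_n\subset B$ and $\gamma_n>0$ with $\gamma_n/\hat d(\Omega_n)\to0$, such that no $\omega\in\Res(\Omega_n,\gamma_n)$ has $|\Re\omega-\omega_*|\le(p_*/\pi+\eta)\gamma_n$. We shall contradict Lemma \ref{l:phase} with $p=p_*$ and
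\[
L=2p_*/\pi+\eta .
\]
We write $\gamma$ for $\gamma_n$. Error terms are uniform for bounded $\zeta$, except where we restrict to compact subsets of $\C_+$.

\step{1} We rescale and introduce a determinant. By \eqref{a}, the equation $z(\omega,\gamma)=a\gamma\zeta/2$ determines $\omega$, and hence $\la$, as holomorphic functions of $\zeta$:
\begin{equation}\label{zeta}
z=\frac{a\gamma}2\zeta,\qquad\omega=\omega_*+\frac\gamma2(\zeta-i)+O(\gamma^2),\qquad\la=\la_0+\frac{b\gamma}2(\zeta-i)+O(\gamma^2).
\end{equation}
Let $\la^\sharp(\zeta)=\overline{\la(\bar\zeta)}=\la_0+\frac{b\gamma}2(\zeta+i)+O(\gamma^2)$, and set
\[
T_n(\zeta)=T(z,\la),\qquad T_n^\sharp(\zeta)=T(z,\la^\sharp)=T_n(\bar\zeta)^* .
\]
These are defined on any given bounded set once $n$ is large. The uncontrolled term $zH$ cancels in their difference. Cauchy's estimate in $\la$ gives $\|E(z,\la)-E(z,\la^\sharp)\|_1=O(\gamma^2/\hat d)=o(\gamma)$. So \eqref{T} and \eqref{alpha} yield
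\begin{equation}\label{diff}
\|T_n-T_n^\sharp-i\gamma\kappa P\|_1=o(\gamma),\qquad\kappa:=\frac{bN}{\la_0A}.
\end{equation}
Wherever $T_n^\sharp$ is invertible we define
\[
g_n=\det\bigl(T_n(T_n^\sharp)^{-1}\bigr)=\det\bigl(I+(T_n-T_n^\sharp)(T_n^\sharp)^{-1}\bigr).
\]
Recall that $|\det(I+Y)|\le e^{\|Y\|_1}$, and that $Y\mapsto\det(I+Y)$ is Lipschitz on bounded subsets of the trace class \cite[Chapter 3]{Si}.

For $\zeta\in\C_+$ with $|\zeta|\le R$, Proposition \ref{p:T}(c) gives $\|(T_n^\sharp)^{-1}\|\le K_R(1/\gamma+1/\Im\zeta)$. Therefore
\begin{equation}\label{upper}
\log|g_n(\zeta)|\le K_R/\Im\zeta .
\end{equation}
Passing to a subsequence, we may assume that $g_n\to g$ locally uniformly in $\C_+$.

\step{2} We show that $g$ satisfies \eqref{julia} with $p=p_*$. Fix $\zeta\in\C_+$ and let $y=\Im\zeta$. Let $v_n$ solve \eqref{forced} with parameters $(z,\la^\sharp)$ and the constant source $q=\gamma$. By Proposition \ref{p:T}, $\|v_n\|_{L^2(\Omega_n)}$ is bounded and $\gamma(T_n^\sharp)^{-1}1=\gamma+v_n$ on $S_n$. From \eqref{diff},
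\begin{equation}\label{gn}
g_n(\zeta)=\det\bigl(I+i\gamma\kappa P(T_n^\sharp)^{-1}\bigr)+o(1)=1+\frac{i\kappa}A\int_{S_n}v_n+o(1).
\end{equation}
Let $\delta_n=z/\la^\sharp$, and let $Q_n$ be as in Lemma \ref{l:compact}. We test the equation with $v_n$, multiply by $\la^\sharp$, and take imaginary parts:
\[
Q_n\Im\delta_n+\Im\la^\sharp\int_{\Omega_n}|v_n|^2=-\gamma\Im\Bigl(\la^\sharp\int_{S_n}\bar v_n\Bigr).
\]
Here $\gamma^{-1}\Im\delta_n\to ay/(2\la_0)$ and $\gamma^{-1}\Im\la^\sharp\to b(y+1)/2$. So $Q_n$ is bounded, and Lemma \ref{l:compact} applies. It gives a number $s$ with
\[
\Bigl(\frac{ay}{2\la_0}C_*(B)+\frac{b(y+1)}2N\Bigr)|s|^2\le\la_0A\,\Im s,
\]
and \eqref{gn} shows that $g(\zeta)=1+i\kappa s$. In terms of $g$, the inequality reads
\[
(1+y/p_*)\,|1-g|^2\le2\Re(1-g).
\]
This is \eqref{julia}, since $2\Re(1-g)-|1-g|^2=1-|g|^2$. In particular $g\not\equiv0$.

\step{3} We evaluate $g_n$ at the origin. By \eqref{T}, $T_n(0)=I-A\alpha(\la)^{-1}P$, where $\la=\la_0-ib\gamma/2+O(\gamma^2)$. By \eqref{alpha} this operator is invertible, and
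\begin{equation}\label{minusone}
g_n(0)=\frac{1-A/\alpha(\la)}{1-A/\alpha(\bar\la)}\longrightarrow-1 .
\end{equation}

\step{4} We use the absence of resonances to continue $g$ across the real axis. Take a compact subset of the strip $\Sigma=\{|\Re\zeta|<L\}$. By \eqref{zeta}, for large $n$ none of its points corresponds to a resonance. So $T_n$ is invertible there, by Proposition \ref{p:T}(b) when $\zeta\ne0$ and by Step 3 when $\zeta=0$. The same then holds for $T_n^\sharp$. Thus, on each compact subset of $\Sigma$ and for large $n$, the function $g_n$ is holomorphic and zero-free, and $g_n(\zeta)\overline{g_n(\bar\zeta)}=1$. By Hurwitz's theorem, $g$ has no zeros in $\Sigma\cap\C_+$.

The function $h_n=\log|g_n|$ is harmonic and odd under $\zeta\mapsto\bar\zeta$. Take a closed disc in $\Sigma$ with real center $x_0$ and radius $\rho$. For $\zeta\in\C_+$ with $|\zeta-x_0|\le\rho/2$, Poisson's formula and oddness give
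\[
h_n(\zeta)=\int_0^\pi k(\zeta,\theta)\,h_n(x_0+\rho e^{i\theta})\,d\theta,\qquad
K_\rho^{-1}\le\frac{k(\zeta,\theta)}{\Im\zeta\,\sin\theta}\le K_\rho .
\]
By \eqref{upper}, the integrals $\int_0^\pi h_n^+\sin\theta\,d\theta$ are bounded. Since $h_n(x_0+i\rho/4)$ has a finite limit, the integrals $\int_0^\pi h_n^-\sin\theta\,d\theta$ are bounded too. Hence $|h_n|$ is uniformly bounded on the disc of radius $\rho/2$.

By Vitali's theorem and the reflection identity, $g_n$ converges locally uniformly in $\Sigma$ to a zero-free extension of $g$. This extension has modulus $1$ on $(-L,L)$, and $g(0)=-1$ by \eqref{minusone}. Lemma \ref{l:phase} gives $L\le2p_*/\pi$, which is the desired contradiction.
\end{proof}

\section{Optimal design and the sharp constants}\label{sec:design}

In this section $B\supset\overline D$ is a bounded, connected Lipschitz domain, and $O=B\setminus\overline D$ has area greater than $A$. We write $C_*=C_*(B)$ and $p_*=p_*(B)$.

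\subsection{Exactness of the convex relaxation}

For a density $0\le\theta\le1$ on $O$ with $\int_O\theta=A$, let
\[
\mathcal C(\theta)=\sup_{w\in H^1(O;\R)}\Bigl\{\int_O\theta\bigl(2\la_0w-|\nabla w|^2\bigr)-2\langle f,w\rangle\Bigr\}\in[0,\infty].
\]
This functional is convex and weak-$*$ lower semicontinuous. It equals $C(\Omega)$ when $\theta=\chi_S$ is the characteristic function of an admissible shell. Theorem 4.3 of \cite{KV} states that the expression in braces has a saddle point in $(w,\theta)$. In our notation this gives
\begin{equation}\label{minimax}
\min_\theta\mathcal C(\theta)=C_* .
\end{equation}
The quantities called $m$ and $m_{\rm rel}$ in \cite{KV} are $-\frac12\inf_\Omega C(\Omega)$ and $-\frac12C_*$. The next theorem shows that they are equal. Its proof applies to any $f\in H^{-1/2}(\partial D)$ with $\langle f,1\rangle=\la_0A$.

\begin{theorem}\label{t:relax}
For every density $\theta$ with $\mathcal C(\theta)<\infty$ there are admissible domains $\Omega_k$, each obtained from $B$ by removing finitely many disjoint closed rectangles contained in $O$, such that
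\[
\chi_{S_k}\overset*\rightharpoonup\theta\qquad\text{and}\qquad C(\Omega_k)\to\mathcal C(\theta).
\]
In particular $\inf_{\Omega\subset B}C(\Omega)=C_*$, and every optimal density is the weak-$*$ limit of a minimizing sequence of shells.
\end{theorem}

\begin{proof}
By lower semicontinuity it is enough to arrange that $\limsup C(\Omega_k)\le\mathcal C(\theta)$. Diagonal arguments are available, since the weak-$*$ topology on densities is metrizable.

\step{1} We simplify the density. The constant density $\theta_0=A/|O|\in(0,1)$ has $\mathcal C(\theta_0)<\infty$. By convexity we may replace $\theta$ by $(1-t)\theta+t\theta_0$ with $t$ small. So we assume that $\eta_0\le\theta\le1-\eta_0$ for some $\eta_0>0$. The supremum defining $\mathcal C(\theta)$ is then attained at some $w$, and $\sigma=\theta\nabla w$ satisfies
\begin{equation}\label{sigma}
\int_O\sigma\cdot\nabla v=\la_0\int_O\theta v-\langle f,v\rangle\quad\text{for all }v\in H^1(O),\qquad\mathcal C(\theta)=\int_O\frac{|\sigma|^2}\theta .
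\end{equation}

Given $\epsilon>0$, we choose finitely many disjoint closed squares $Y_i\subset O$, vectors $\sigma_i$ parallel to a side of $Y_i$, and numbers $\theta_i\in[\eta_0/2,1-\eta_0/2]$. Let $(\tilde\sigma,\tilde\theta)$ equal $(\sigma_i,\theta_i)$ on $Y_i$ and $(0,1)$ elsewhere. The choice can be made so that
\[
\|\tilde\sigma-\sigma\|_{L^2}+\|\tilde\theta-\theta\|_{L^2}<\epsilon,\qquad\int_O\tilde\theta=A .
\]
Indeed, approximate $\sigma$ and $\theta$ by constants on the cells of a fine grid, fill all but a small part of each cell with suitably rotated squares, and restore the integral by adding the same small number to each $\theta_i$.

\step{2} We perforate. Fix $0<\eta<\eta_0/4$. Divide each $Y_i$ into $k^2$ equal square cells. From each cell remove the concentric closed rectangle whose relative side lengths are $1-\eta$ along $\sigma_i$ and $(1-\theta_i)/(1-\eta)<1$ across it. What remains of $B$ is an admissible domain $\Omega_k$, and $\chi_{S_k}\overset*\rightharpoonup\tilde\theta$ as $k\to\infty$.

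The strips parallel to $\sigma_i$ that meet no hole fill the fraction $\beta_i=(\theta_i-\eta)/(1-\eta)$ of $Y_i$. Let $\sigma^k=\sigma_i/\beta_i$ on these strips and $\sigma^k=0$ elsewhere. Then $\sigma^k$ vanishes on the holes, is divergence-free inside each $Y_i$, and converges weak-$*$ to $\tilde\sigma$. Moreover
\begin{equation}\label{sigmak}
\int_O|\sigma^k|^2=\int_O\frac{(1-\eta)|\tilde\sigma|^2}{\tilde\theta-\eta}.
\end{equation}

\step{3} We estimate the compliance. Let $\phi_k$ be the maximizer in \eqref{C} for $\Omega_k$. Each perforated cell is a frame whose relative widths are bounded below in terms of $\eta$ and $\eta_0$. By scaling, $\phi_k$ extends into the holes, cell by cell, with $\|\nabla\phi_k\|_{L^2(O)}\le K(\eta,\eta_0)\,C(\Omega_k)^{1/2}$; compare \cite{CS}. We normalize $\phi_k$ to have mean zero on $O$. Since
\begin{equation}\label{Ck}
C(\Omega_k)=\la_0\int_O\chi_{S_k}\phi_k-\langle f,\phi_k\rangle,
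\end{equation}
the Poincar\'e inequality on $O$ gives $\|\phi_k\|_{H^1(O)}\le M$. The constant $M$ depends on $\eta$ and $\eta_0$, but \emph{not on $k$ or $\epsilon$}.

Pass to a subsequence along which $C(\Omega_k)\to C_\infty$ and $\phi_k\to\phi$, weakly in $H^1(O)$ and strongly in $L^2(O)$. By \eqref{Ck} and \eqref{sigma},
\[
C_\infty=\la_0\int_O\tilde\theta\phi-\langle f,\phi\rangle\le\int_O\tilde\sigma\cdot\nabla\phi+(1+\la_0)M\epsilon .
\]
By the div-curl lemma \cite{Mu}, $\sigma^k\cdot\nabla\phi_k\to\tilde\sigma\cdot\nabla\phi$ as distributions inside each $Y_i$. These products are bounded in $L^2$, so their integrals converge. Hence
\[
\int_O\tilde\sigma\cdot\nabla\phi=\lim\int_{S_k}\sigma^k\cdot\nabla\phi_k\le\frac12\int_O|\sigma^k|^2+\frac12C_\infty .
\]
With \eqref{sigmak} this gives
\[
C_\infty\le\int_O\frac{(1-\eta)|\tilde\sigma|^2}{\tilde\theta-\eta}+2(1+\la_0)M\epsilon .
\]
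Now let $\epsilon\to0$ and then $\eta\to0$. The right side tends to $\mathcal C(\theta)$ by \eqref{sigma}, and a diagonal sequence has the required properties.
\end{proof}

\subsection{The slowest decay and the worst detuning}

Let $\mathcal A_\gamma$ be the class of admissible $\Omega\subset B$ with $d(\Omega)\ge\gamma\log^2\gamma$.

\begin{theorem}\label{t:sharp}
Under the hypotheses of Section \ref{sec:disp},
\begin{align}
\lim_{\gamma\downarrow0}\ \inf_{\Omega\in\mathcal A_\gamma}\ \inf_{\omega\in\Res(\Omega,\gamma)}\frac{|\Im\omega|}\gamma&=\frac{1-p_*}2,\label{decay}\\
\lim_{\gamma\downarrow0}\ \sup_{\Omega\in\mathcal A_\gamma}\ \inf_{\omega\in\Res(\Omega,\gamma)}\frac{|\Re\omega-\omega_*|}\gamma&=\frac{p_*}\pi .\label{detune}
\end{align}
\end{theorem}

If $\eps_\infty\to0$ with the other data fixed, then $a\to0$ and $p_*\to1$. So the constant $1/\pi$ in Theorem \ref{t:main}(a) cannot be replaced by a smaller absolute constant. If $D$ is a disc and $B$ contains the concentric admissible disc, then $p_*$ is the value of $p(\Omega)$ for that disc, by Theorem \ref{t:relax} and \cite[Theorem 4.1]{KV}.

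\begin{proof}[Proof of \eqref{decay}]
The upper bound follows from \eqref{KV} and Theorem \ref{t:relax}, since a fixed admissible $\Omega\subset B$ belongs to $\mathcal A_\gamma$ for small $\gamma$.

Suppose that the lower bound fails. Then there are $\gamma_n\to0$, $\Omega_n\in\mathcal A_{\gamma_n}$ and $\omega_n\in\Res(\Omega_n,\gamma_n)$ with $-\Im\omega_n/\gamma_n\to y\in[0,(1-p_*)/2)$. For the normalized solutions, \eqref{balance} and \eqref{ims} give
\[
Q_n\to\frac{b\la_0}a\,\frac y{\frac12-y}.
\]
Also $|\delta_n|^2=O(\gamma_n)=o(d(\Omega_n))$. So Lemma \ref{l:compact} applies, with $|s|^2N=1$, and the limit of $Q_n$ is at least $C_*/N$. By \eqref{p} this means that $y\ge(1-p_*)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{detune}]
The upper bound follows from Theorem \ref{t:main}(b), since $\gamma/\hat d\to0$ uniformly on $\mathcal A_\gamma$. For the lower bound, fix one of the perforated domains of Theorem \ref{t:relax}. Call it $\Omega^0$, with shell $S^0$, and let $p=p(\Omega^0)$. Fix also an integer $n\ge2$. We shall construct $\Omega_\gamma\in\mathcal A_\gamma$ such that every $\omega\in\Res(\Omega_\gamma,\gamma)$ with $|\Re\omega-\omega_*|\le\gamma$ satisfies
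\begin{equation}\label{goal}
\Re\omega-\omega_*=\Bigl(\frac p{2n}\cot\frac\pi{2n}+o(1)\Bigr)\gamma .
\end{equation}
This suffices, because $n$ can be taken large and $p$ close to $p_*$. Constants may now depend on $\Omega^0$ and $n$.

\step{1} We choose a nearly extremal function for Lemma \ref{l:phase}. Let
\[
\zeta_0=\frac pn\Bigl(\cot\frac\pi{2n}+i\Bigr),\qquad g(\zeta)=\Bigl(\frac{\zeta-\zeta_0}{\zeta-\bar\zeta_0}\Bigr)^n,\qquad F=i\,\frac{1+g}{1-g}.
\]
The rational function $F$ is real on $\R$, maps $\C_+$ into itself, and takes the value $i$ only at $\zeta_0$. We have $F(\zeta)\sim\zeta/p$ at infinity. Also $F(0)=0$, because $\arg\zeta_0=\pi/(2n)$ and so $g(0)=-1$. The finite poles of $F$ are the real numbers $\tau_j$ with $\arg(\zeta_0-\tau_j)=j\pi/n$, $1\le j\le n-1$. They are distinct and positive. It follows that
\begin{equation}\label{F}
F(\zeta)=\frac\zeta p+\sum_{j=1}^{n-1}\frac{m_j\zeta}{\tau_j-\zeta}\qquad\text{with all }m_j>0 .
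\end{equation}

\step{2} We realize each pole by a room and a neck. Put
\[
r_j=\frac{bN}{2\la_0}\,m_j\gamma,\qquad k_j=\frac{a\gamma}2\,\tau_jr_j .
\]
Choose one rectangular hole of $\Omega^0$, and $n-1$ distinct points in the interior of one of its sides. At the $j$th point attach a straight neck of length $\sqrt\gamma$ and width $k_j\sqrt\gamma$, pointing into the hole. At its far end attach a square room of area $r_j$. The necks have width of order $\gamma^{5/2}$ and area of order $\gamma^3$. Let $W$ be the union of the rooms and necks. To restore the area, enlarge the hole by moving its opposite side a distance $O(\gamma)$, and let $S'$ be what then remains of $S^0$. For small $\gamma$, the sets $S'$ and $W$ together form the shell $S$ of a domain $\Omega_\gamma\in\mathcal A_\gamma$.

The set $S'$ is the image of $S^0$ under a bi-Lipschitz map that is the identity near $\partial D$ and whose gradient tends uniformly to the identity. So the Poincar\'e and trace constants of $S'$ are bounded. Let $\phi'$ be the mean-zero solution of
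\begin{equation}\label{phiprime}
\int_{S'}\nabla\phi'\cdot\nabla v=\frac{\la_0A}{|S'|}\int_{S'}v-\langle f,v\rangle\qquad\text{for all }v\in H^1(S').
\end{equation}
The same change of variables shows that $-\langle f,\phi'\rangle=\int_{S'}|\nabla\phi'|^2\to C(\Omega^0)$.

\step{3} We estimate a resonant field. Consider any sequence $\gamma\to0$ and resonances $\omega\in\Res(\Omega_\gamma,\gamma)$ with $|\Re\omega-\omega_*|\le\gamma$. By \eqref{strip} the variable $\zeta$ of \eqref{zeta} is bounded, so we may assume that $\zeta\to\zeta_\infty$. To prove \eqref{goal} we must show that $\zeta_\infty=\zeta_0$.

Let $u$ be a solution with $\|u\|_{L^2(\Omega_\gamma)}=1$. Let $s$ be its mean over $S'$, and $s_j$ its mean over the $j$th room. Since $u|_D$ is determined by its trace, $\|u\|_{H^1(D)}\le K\|u\|_{H^1(S')}$. Testing with $u$ gives
\[
\int_S|\nabla u|^2=\delta\Bigl(\la-\int_D|\nabla u|^2\Bigr),
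\]
and $\delta=O(\gamma)$. It follows that $\int_S|\nabla u|^2=O(\gamma)$. Thus $s$ is bounded, $\|u-s\|_{H^1(S')}=O(\sqrt\gamma)$, and $u-s\psi\to0$ in $H^1(D)$. Integrating along the necks from $S'$ shows that the $L^2$ norm of $u$ on the necks tends to $0$. With the Poincar\'e inequality in the rooms, we get
\begin{equation}\label{norm}
|s|^2N+\sum_jr_j|s_j|^2\to1 .
\end{equation}
Finally, apply the trace embedding of $H^1$ into $L^{10}$ of the boundary, in $S'$ and in the rescaled rooms. It shows that the means of $u$ over the two ends of the $j$th neck are $s+O(\gamma^{1/4})$ and $s_j+O(\gamma^{1/4})$.

\step{4} We derive the limiting equations. First test with the function that is $1$ in the $j$th room, linear along its neck, and $0$ elsewhere. The integral of $|u|$ over a neck is $O(\gamma^{3/2})$, so we obtain $k_j(s_j-s+o(1))=z(r_js_j+o(\gamma))$. That is,
\begin{equation}\label{room}
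(\tau_j-\zeta)s_j=\tau_js+o(1).
\end{equation}

Next test with $u_0$. Using the definition of $f$ and then \eqref{phiprime}, we get
\begin{equation}\label{recip}
(\la-\la_0)\int_{\Omega_\gamma}uu_0=\langle f,u\rangle-\la_0\int_Su=-\int_{S'}\nabla\phi'\cdot\nabla u-\la_0\int_W(u-s).
\end{equation}
The left side is $\frac{b\gamma}2(\zeta-i)sN+o(\gamma)$, and $\int_W(u-s)=\sum_jr_j(s_j-s)+o(\gamma)$.

To evaluate the remaining term we extend $\phi'$. In $D$ we use an extension that is bounded in $H^1$. In each room we use the value of $\phi'$ at the point where the neck is attached, and along the neck we interpolate linearly. By reflection across the flat boundary, $\phi'$ and $\nabla\phi'$ are uniformly bounded near the points of attachment. So the extension is bounded on $W$, and the necks contribute only $O(\gamma^2)$ to $\int_S\nabla u\cdot\nabla\phi'$. Testing with the extension gives
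\[
\int_{S'}\nabla u\cdot\nabla\phi'=\delta\Bigl(\la\int_{\Omega_\gamma}u\phi'-\int_D\nabla u\cdot\nabla\phi'\Bigr)+O(\gamma^2)
=\frac{a\gamma\zeta}{2\la_0}\,s\,C(\Omega^0)+o(\gamma).
\]
We insert these expressions in \eqref{recip} and divide by $bN\gamma/2$. The result is
\begin{equation}\label{core}
\Bigl(\frac\zeta p-i\Bigr)s+\sum_jm_j(s_j-s)=o(1).
\end{equation}

\step{5} We pass to the limit. By \eqref{room}, $s_j$ is bounded whenever $\tau_j\ne\zeta_\infty$. At most one index is left, and for that index $s_j$ is bounded by \eqref{core}. Now \eqref{norm} gives $|s|^2N\to1$. So \eqref{room} shows that $\zeta_\infty$ is none of the $\tau_j$, and that $(s_j-s)/s\to\zeta_\infty/(\tau_j-\zeta_\infty)$. By \eqref{core} and \eqref{F} we have $F(\zeta_\infty)=i$. Therefore $\zeta_\infty=\zeta_0$.
\end{proof}

\begin{remark}\label{r:disc}
These examples also show that the sector in Theorem \ref{t:sector} cannot be replaced by a full punctured disc. Clearly $d(\Omega_\gamma)$ is bounded below. The compliance is bounded too. Indeed, if $v\in H^1(S)$ has mean zero on $S'$, then \eqref{phiprime} gives
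\[
\la_0\int_Sv-\langle f,v\rangle=\int_{S'}\nabla\phi'\cdot\nabla v+\la_0\int_Wv .
\]
The cross-sectional mean of $v$ changes along the $j$th neck by at most $k_j^{-1/2}\|\nabla v\|_{L^2}$, and $r_jk_j^{-1/2}$ is bounded. With the trace estimate of Step 3, the right side is therefore at most $K\|\nabla v\|_{L^2(S)}$. If Theorem \ref{t:sector} held on a disc, Cauchy's estimates would make the expansion $\la_\delta=\la_0-N^{-1}C(\Omega_\gamma)\delta+O(\delta^2)$ uniform in $\gamma$. Rouch\'e's theorem would then give a resonance with $\zeta=ip(\Omega_\gamma)+O(\gamma)$, contradicting \eqref{goal}.
\end{remark}

\subsection{Very thin walls}\label{ss:thin}

We finish by showing that \eqref{decay} needs some lower bound on $d$.

\begin{proposition}
Let $D$ be the unit disc, let $B$ be a sufficiently large disc, and let $\la_0=k^2$, where $k\approx3.05$ is the first positive zero of the derivative of the Bessel function $J_2$. Then for each small $\gamma>0$ there are admissible $\Omega_t\subset B$ with resonances $\omega_t\to\omega_*$ as $t\to0$. In particular $\Im\omega_t\to0$.
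\end{proposition}

\begin{proof}
The number $k$ lies between the first positive zeros of $J_0$ and $J_1$. So $\la_0$ is not a Dirichlet eigenvalue, and $A=-2\pi J_1(k)/(kJ_0(k))>0$. On the other hand $\la_0$ is a Neumann eigenvalue of $D$, with an eigenfunction that is odd in $x_2$. Let $\Omega_t$ be the union of the disc $|x|<1+t$, the channel $(1,2]\times(-t,t)$, and the square $(2,2+\ell)\times(-\ell/2,\ell/2)$, with $\ell$ fixed by the area condition. By symmetry we may work with functions that are odd in $x_2$. Integrating along circles and vertical segments shows that they satisfy a Poincar\'e inequality on $S_t$, uniformly in $t$.

Fix a small $\gamma$, and let $\omega$ range over a disc about $\omega_*$ whose radius is small compared with $\gamma$. Then $z$ is close to $ia\gamma/2$. After multiplication by $e^{i\pi/4}$, the form $\fa_{z,\la}(u,v)+2\int_Du\bar v$ is therefore coercive on odd functions in $H^1(\Omega_t)$, uniformly in $t$. For odd $q\in L^2(D)$, let $V_t(\omega)q$ be the restriction to $D$ of the solution of the corresponding problem with right side $\int_Dq\bar v$. If $I-2V_t(\omega)$ is singular, then $\omega$ is a resonance.

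The operators $V_t(\omega)$ are holomorphic in $\omega$ and uniformly bounded from $L^2(D)$ to $H^1(D)$. The part of $S_t$ in $|x|<3/2$ has area $O(t)$. Testing with smooth functions supported in $|x|<3/2$, and using Rellich's theorem, we find that $V_t(\omega)\to V_0(\omega)=(1-\la^{-1}\Delta_N)^{-1}$ in norm, uniformly in $\omega$. Here $\Delta_N$ is the Neumann Laplacian of $D$. Now $I-2V_0(\omega)$ is singular at $\omega_*$ and invertible on small circles around it. If $I-2V_t$ were invertible inside such a circle along a sequence $t\to0$, the maximum principle would bound its inverse at $\omega_*$ uniformly. Then $I-2V_0(\omega_*)$ would be invertible, a contradiction.
\end{proof}

This example does not conflict with \eqref{main}. Whether \eqref{main} holds with a threshold on $\gamma$ that is independent of $d$ remains open.

\begin{thebibliography}{DLSZ26}

\bibitem[CSJP79]{CS} D.~Cioranescu and J.~Saint Jean Paulin. Homogenization in open sets with holes. \emph{J. Math. Anal. Appl.}, 71:590--607, 1979.

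\bibitem[DLSZ26]{DLSZ} H.~Diao, L.~Li, M.~Sini, and Q.~Zhai. Eigenvalue asymptotics in high-contrast media. arXiv:2608.30721, 2026.

\bibitem[FLS10]{FLS} S.~P.~Fortes, R.~P.~Lipton, and S.~P.~Shipman. Convergent power series for fields in positive or negative high-contrast periodic media. arXiv:1007.2640, 2010.

\bibitem[FM22]{FM} F.~Ferraresso and M.~Marletta. Spectral properties of the inhomogeneous Drude--Lorentz model with dissipation. arXiv:2206.07644, 2022.

\bibitem[GK69]{GK} I.~C.~Gohberg and M.~G.~Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. American Mathematical Society, 1969.

\bibitem[Koz15]{Ko} R.~Kozhan. Rank one non-Hermitian perturbations of Hermitian $\beta$-ensembles. arXiv:1510.04456, 2015.

\bibitem[KS86]{KS} R.~V.~Kohn and G.~Strang. Optimal design and relaxation of variational problems, II. \emph{Comm. Pure Appl. Math.}, 39:139--182, 1986.

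\bibitem[KT23]{KT} R.~Kozhan and M.~Tyaglov. A generalized Hermite--Biehler theorem and non-Hermitian perturbations of Jacobi matrices. arXiv:2302.07018, 2023.

\bibitem[KV22]{KVd} R.~V.~Kohn and R.~Venkatraman. Complex analytic dependence on the dielectric permittivity in ENZ materials: the photonic doping example. arXiv:2203.08911, 2022.

\bibitem[KV24]{KV} R.~V.~Kohn and R.~Venkatraman. Transverse magnetic ENZ resonators: robustness and optimal shape design. arXiv:2403.11242, 2024.

\bibitem[LME16]{LME} I.~Liberal, A.~M.~Mahmoud, and N.~Engheta. Geometry-invariant resonant cavities. \emph{Nature Communications}, 7:10989, 2016.

\bibitem[LV15]{LV1} R.~Lipton and R.~Viator Jr. Bloch waves in crystals and periodic high contrast media. arXiv:1512.06062, 2015.

\bibitem[LV16]{LV2} R.~Lipton and R.~Viator Jr. Creating band gaps in periodic media. arXiv:1607.02365, 2016.

\bibitem[Mur78]{Mu} F.~Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

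\bibitem[Sch15]{Sc} B.~Schweizer. The low-frequency spectrum of small Helmholtz resonators. \emph{Proc. R. Soc. A}, 471:20140339, 2015.

\bibitem[Sim05]{Si} B.~Simon. \emph{Trace Ideals and Their Applications}. American Mathematical Society, second edition, 2005.

\end{thebibliography}
\end{document}
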